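\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Linearizations of curve-flat Lipschitz maps]{On the linearizations of curve-flat Lipschitz maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of a theorem of Flores, Jung, Lancien, Petitjean, Proch\'azka and Quilis: a Lipschitz map on a complete metric space is curve-flat exactly when its linearization is Dunford-Pettis, exactly when it is Radon-Nikod\'ym, and exactly when it fixes no copy of $L_1$. A single argument covers weakly null sequences and martingales. It also shows that the free space over a complete purely 1-unrectifiable metric space has property (V$^*$).
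\end{abstract}

\maketitle

\section{Introduction}

Every pointed metric space $M$ generates a Banach space $\F(M)$, its Lipschitz-free space, and every basepoint preserving Lipschitz map $f:M\to N$ induces an operator $\widehat f:\F(M)\to\F(N)$. Aliaga, Gartland, Petitjean and Proch\'azka \cite[Theorem C]{AGPP} proved that, for complete $M$, both the Schur property and the Radon-Nikod\'ym property of $\F(M)$ amount to the pure 1-unrectifiability of $M$. Their result is the case $f=\mathrm{Id}_M$ of the following theorem of Flores, Jung, Lancien, Petitjean, Proch\'azka and Quilis, of which we give a new proof.

\begin{thm}[{\cite[Theorem 1.1]{FJLPPQ}}]\label{t:main}
Let $f:M\to N$ be a Lipschitz map between pointed metric spaces, where $f(0)=0$ and $M$ is complete. Then these four conditions are equivalent:
\begin{itemize}
\item[(i)] $f$ is curve-flat, meaning that whenever $T\subset\R$ is compact and $\gamma:T\to M$ is Lipschitz,
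\[
\lim_{r\to t,\ r\in T}\frac{d(f(\gamma(r)),f(\gamma(t)))}{|r-t|}=0\quad\text{for almost every }t\in T;
\]
\item[(ii)] $\widehat f$ is Radon-Nikod\'ym;
\item[(iii)] $\widehat f$ is Dunford-Pettis;
\item[(iv)] $\widehat f$ fixes no copy of $L_1$.
\end{itemize}
\end{thm}

The difficulty lies in passing from (i) to (ii) and (iii). In \cite{FJLPPQ} this is first done for compact $M$, by two gliding hump constructions which rest on a lemma of Bate \cite[Lemma 3.4]{Bate}. Compactness is then removed by two further theorems, one for weakly null sequences \cite[Theorem 2.3]{ANPP} and one for martingales \cite[Section 4]{AGPP}. Each of them moves the sequence into the free space over a compact set by a linear map, obtained as a limit of operators. The recent exposition \cite{Aliaga} of the case $f=\mathrm{Id}_M$ also goes through the compact case and compact reduction.

Our proof uses none of these results. We attach to a weakly null sequence, or to a bounded martingale, a number $Q(A)$ measuring how much a set $A$ of Lipschitz functions sees of it. Three simple properties of $Q$ are common to both cases, and they are all that we use. The sequence itself is never modified: we only truncate Lipschitz functions defined on the whole of $M$. As a result, we need no linear approximating maps, no quasi-martingales, no uniform integrability and no reduction to bounded spaces. Besides basic functional analysis, the tools are Schur's theorem on $\ell_1$, Doob's theorems for scalar martingales, Lebesgue's theorems on the line and Blaschke's selection theorem.

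Several of the ideas are not ours. The two hump arguments below descend from Kalton's \cite[Lemma 4.5 and Theorem 4.6]{Kalton}, and the plan of combining Kalton's method with almost flat approximations comes from \cite{FJLPPQ}. Lemma~\ref{l:flat} is a variant of Bate's lemma (see also \cite[Section 2]{AGPP}). We prove it with discrete chains, a technique used by Eriksson-Bique \cite{EB}; a related limiting argument for curve fragments appears in \cite{BES}. Lemma~\ref{l:compact} is a dual form of the tightness theorems of \cite{ANPP,AGPP,APQ}. Its compact set is built as in \cite{ANPP}, and disjointly supported functions are used as in \cite{APQ,APPV}. What we add is the common treatment through $Q$, the observation that flattening \emph{near} a compact set makes it unnecessary to move into that set, and short proofs of the two lemmas.

Section~\ref{s:approx} contains the main step, a finite-dimensional approximation theorem. We deduce Theorem~\ref{t:main} from it in Section~\ref{s:operators}. In Section~\ref{s:V} we note that it also answers a question from \cite{APQ} on property (V$^*$).

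\section{Preliminaries}

Banach spaces are real, $\lambda$ is Lebesgue measure and $L_1=L_1([0,1])$. For $x\in M$, $S\subset M$ and $r\ge0$ we write
\[
|x|=d(x,0),\qquad [S]_r=\{y\in M: d(y,S)\le r\}.
\]

\subsection{Lipschitz-free spaces}

Let $\Lip_0(M)$ be the space of real Lipschitz functions on $M$ which vanish at $0$, normed by the Lipschitz constant $\|\cdot\|_L$. We denote its closed unit ball by $B$. The space $\F(M)$ is the closed span of the evaluations $\delta(x)$ in $\Lip_0(M)^*$. Its dual is $\Lip_0(M)$, and a bounded net converges weak$^*$ if and only if it converges pointwise. The operator $\widehat f$ is determined by $\langle g,\widehat f\mu\rangle=\langle g\circ f,\mu\rangle$. For these facts and for McShane's extension theorem, see \cite{Weaver}.

For $S\subset M$ we put
\[
Z(S)=\{h\in B: h=0\text{ on }S\}.
\]
The \emph{truncation} of a function $h$ by a function $\rho\ge0$ is $\tau_\rho h=\max\{-\rho,\min\{h,\rho\}\}$. It agrees with $h$ wherever $|h|\le\rho$, it satisfies $|\tau_\rho h|=\min\{|h|,\rho\}$, and
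\begin{equation}\label{e:trunc}
|\tau_\rho h(x)-\tau_\rho h(y)|\le\max\{|h(x)-h(y)|,\ |\rho(x)-\rho(y)|\}.
\end{equation}

\subsection{Preliminaries on operators and martingales}

Given a Banach space $X$, we write $L_1(X)$ for the Bochner space over a probability space $(\Omega,\PP)$. A martingale is \emph{bounded} if it is bounded in $L_1(X)$. We use the same definitions as \cite{FJLPPQ}. An operator is \emph{Dunford-Pettis} if it sends weakly null sequences to norm null ones. It is \emph{Radon-Nikod\'ym} if it sends bounded martingales to almost surely convergent ones. It \emph{fixes a copy of $L_1$} if it is an isomorphic embedding on some subspace isomorphic to $L_1$.

If $(\xi_n)$ is an $X$-valued martingale and $p$ is a continuous seminorm, then $(p(\xi_n))$ is a submartingale. Thus $\E\,p(\xi_n)$ is nondecreasing in $n$, and Doob's maximal inequality gives
\begin{equation}\label{e:doob}
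\PP\Big(\sup_n p(\xi_n)>t\Big)\le\frac1t\sup_n\E\,p(\xi_n)\qquad(t>0).
\end{equation}
We also use that bounded scalar martingales converge almost surely. See \cite[Chapter 1]{Pisier} for all of this.

\subsection{Preliminaries on curve-flat Lipschitz functions}

Let $T\subset\R$ be compact and let $u:T\to\R$ be $L$-Lipschitz. Extend $u$ to an $L$-Lipschitz function on $\R$. At almost every $t\in T$, the derivative $u'(t)$ exists and is the limit of the difference quotients taken within $T$. Integrating $u'$, we see that
\begin{equation}\label{e:gaps}
u'=0\text{ a.e. on }T\quad\Longrightarrow\quad |u(t)-u(r)|\le L\,\lambda([r,t]\setminus T)\ \text{ for all }r\le t\text{ in }T.
\end{equation}
This applies to $u=h\circ\gamma$ when $h:M\to\R$ is curve-flat and $\gamma:T\to M$ is Lipschitz. Note also that $g\circ f$ is curve-flat whenever $f$ is curve-flat and $g$ is Lipschitz.

\subsection{General preliminaries}

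Let $X$ be a Banach space and let $W\subset L_1(X)$ be nonempty and bounded. For a nonempty bounded set $A\subset X^*$, define
\[
p_A(\mu)=\sup_{h\in A}|\langle h,\mu\rangle|\quad(\mu\in X),\qquad Q(A)=\sup_{\xi\in W}\E\,p_A(\xi).
\]
Subsets of $X$ are regarded as sets of constant random variables.

\begin{lemma}\label{l:Q}
The function $Q$ has the following properties.
\begin{itemize}
\item[(a)] If $A\subset t_1A_1+\dots+t_nA_n$ with $t_k\ge0$, then $Q(A)\le\sum_k t_kQ(A_k)$.
\item[(b)] Let $(A_i)$ be an upward directed family of sets with bounded union. If $A$ lies in the weak$^*$ closure of $\bigcup_iA_i$, then $Q(A)\le\sup_iQ(A_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we have $p_A\le\sum_kt_kp_{A_k}$. In (b) we have $p_A\le\sup_ip_{A_i}$, so by directedness $\E\,p_A(\xi)\le\sup_i\E\,p_{A_i}(\xi)$ for every simple function $\xi$. Both sides are Lipschitz functions of $\xi\in L_1(X)$, so the inequality holds for all $\xi$.
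\end{proof}

\begin{definition}
A sequence $(A_j)$ of nonempty subsets of $X^*$ is \emph{summable} if there is $C$ such that $\sum_jp_{A_j}(\mu)\le C\|\mu\|$ for all $\mu\in X$. The set $W$ is \emph{admissible} if $Q(A_j)\to0$ for every summable sequence $(A_j)$.
\end{definition}

When $X=\F(M)$, the sequence $(A_j)$ is summable provided that, for some $C$,
\begin{equation}\label{e:summable}
\sum_j|h_j(x)-h_j(y)|\le C\,d(x,y)\quad\text{for all }x,y\in M\text{ and all choices of }h_j\in A_j.
\end{equation}
Indeed, every finite sum $\sum\pm h_j$ then has norm at most $C$, so $\sum_j|\langle h_j,\mu\rangle|\le C\|\mu\|$.

\begin{lemma}\label{l:admissible}
Weakly null sequences and bounded martingales are admissible.
\end{lemma}

\begin{proof}
Let $(A_j)$ be summable with constant $C$. If $W=\{\mu_n\}$ is weakly null, pick $h_j\in A_j$ with $\sup_n|\langle h_j,\mu_n\rangle|\ge Q(A_j)/2$. The operator $\mu\mapsto(\langle h_j,\mu\rangle)_j$ maps $X$ boundedly into $\ell_1$. Weakly null sequences in $\ell_1$ are norm null by Schur's theorem, so $\sum_j|\langle h_j,\mu_n\rangle|\to0$ as $n\to\infty$. Hence $\sup_n|\langle h_j,\mu_n\rangle|\to0$ as $j\to\infty$.

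If $W=\{\xi_n\}$ is a bounded martingale, then $Q(A_j)=\lim_n\E\,p_{A_j}(\xi_n)$. For every $m$,
\[
\sum_{j\le m}Q(A_j)=\lim_n\E\sum_{j\le m}p_{A_j}(\xi_n)\le C\sup_n\E\|\xi_n\|.
\]
Thus $Q(A_j)\to0$ again.
\end{proof}

\section{Finite-dimensional approximation}\label{s:approx}

This section is devoted to the following statement.

\begin{thm}\label{t:approx}
Let $M$ be complete, let $f:M\to N$ be a curve-flat Lipschitz map with $f(0)=0$, and let $W\subset L_1(\F(M))$ be admissible. For every $\eps>0$ there is a finite-dimensional subspace $Y\subset\F(N)$ such that
\[
\sup_{\xi\in W}\E\dist(\widehat f\xi,Y)\le\eps.
\]
\end{thm}

We first show that curve-flat functions can be made almost flat near any compact set. Next we find a compact set near which $W$ is concentrated. The last subsection combines the two facts.

\subsection{Flattening near a compact set}

Given a nonempty compact set $K\subset M$, put
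\[
s(x,y)=d(x,y)+\min\{d(x,K),d(y,K)\}.
\]
Observe that $s(x,y)\le r$ forces $x,y\in[K]_r$.

\begin{lemma}\label{l:flat}
Let $h\in B$ be curve-flat and let $0<\alpha<1$. Then $h$ is the pointwise limit of functions $h_n\in B$ such that
\[
|h_n(x)-h_n(y)|\le\alpha\,d(x,y)\quad\text{whenever }s(x,y)\le1/n.
\]
\end{lemma}

\begin{proof}
Let $c_n(x,y)=\alpha\,d(x,y)$ if $s(x,y)\le1/n$, and $c_n(x,y)=d(x,y)$ otherwise. Define
\[
u_n(x)=\inf\Big\{\sum_{i=1}^mc_n(x_{i-1},x_i)+h(x_m)\ :\ m\ge0,\ x_0=x,\ x_1,\dots,x_m\in M\Big\}.
\]
Suppose that $i\ge1$ and $x_i\notin[K]_{1/n}$. The steps adjacent to $x_i$ then cost their full length, so deleting $x_i$ does not increase the expression above. For $i<m$ this is the triangle inequality, and for $i=m$ it holds because $h$ is 1-Lipschitz. We may therefore restrict the infimum to chains with $x_1,\dots,x_m\in[K]_{1/n}$. Since $h$ is bounded on $[K]_1$, the function $u_n$ is finite. Moreover,
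\[
u_n\le u_{n+1}\le h\qquad\text{and}\qquad |u_n(x)-u_n(y)|\le c_n(x,y).
\]
It is enough to prove that $\lim_nu_n(x)\ge h(x)$ for each $x$, for then $h_n=u_n-u_n(0)$ works.

Fix $x$. For each $n$ choose a restricted chain $x_0,\dots,x_m$ which attains $u_n(x)$ to within $1/n$; we omit its dependence on $n$ from the notation. Set
\[
t_i=\sum_{j=1}^id(x_{j-1},x_j),\qquad\Gamma_n=\{(t_i,x_i):0\le i\le m\}\subset\R\times M.
\]
The lengths $t_m$ are bounded independently of $n$, because $\alpha t_m\le h(x)+1-h(x_m)$. The points of all the chains form, together with $K$, a compact set, since only finitely many of them lie outside any given neighbourhood of $K$. So all the $\Gamma_n$ lie in one compact subset of $\R\times M$. By Blaschke's theorem \cite[Theorem 7.3.8]{BBI}, the nonempty compact subsets of a compact metric space form a compact space for the Hausdorff distance. Hence, along a subsequence, $\Gamma_n$ converges to a compact set $\Gamma$.

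Any two points $(r,y),(t,z)$ of $\Gamma_n$ satisfy $d(y,z)\le|r-t|$, and this passes to the limit. Thus $\Gamma$ is the graph of a 1-Lipschitz map $\gamma:T\to M$, where $T\subset\R$ is compact, $\min T=0$ and $\gamma(0)=x$. With $b=\max T$, the last points $(t_m,x_m)$ converge to $(b,\gamma(b))$.

Let $J\subset[0,b]\setminus T$ be compact. For large $n$ in the subsequence, $J\subset[0,t_m]$ and every $t_i$ is at distance more than $1/n$ from $J$. So $J$ is covered by intervals $[t_{i-1},t_i]$ of length greater than $1/n$, and for each of these $c_n(x_{i-1},x_i)=t_i-t_{i-1}$. Therefore $u_n(x)+1/n\ge\lambda(J)+h(x_m)$. Letting $n\to\infty$ and taking the supremum over $J$, we get
\[
\lim_nu_n(x)\ge\lambda([0,b]\setminus T)+h(\gamma(b))\ge h(\gamma(0))=h(x).
\]
The second inequality is \eqref{e:gaps} for $h\circ\gamma$.
\end{proof}

\subsection{Concentration near a compact set}

From now on, finite subsets of $M$ are assumed to contain $0$.

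\begin{lemma}\label{l:compact}
Let $M$ be complete, $W\subset L_1(\F(M))$ admissible and $\eps>0$. There is a compact set $K\subset M$ containing $0$ such that $Q(Z([K]_\eta))\le\eps$ for every $\eta>0$.
\end{lemma}

\begin{proof}
For an integer $k\ge1$ and a finite set $E\subset M$, let
\[
U_k(E)=\{x\in M:k\,d(x,E)\le|x|\},\qquad\rho_{k,E}(x)=2\max\{|x|-k\,d(x,E),\,0\}.
\]
The function $\rho_{k,E}$ is $(2k+2)$-Lipschitz, vanishes off $U_k(E)$, and is at least $|x|$ on $U_{2k}(E)\supset E$. Write $\tau_{k,E}$ for the truncation by $\rho_{k,E}$. Then $\tau_{k,E}h$ vanishes off $U_k(E)$, and it equals $h$ on $U_{2k}(E)$ if $|h(x)|\le|x|$ for all $x$.

\smallskip
\emph{Step 1: for each $k$, we have $\inf_EQ(Z(U_k(E)))=0$.}
Suppose instead that $Q(Z(U_k(E)))>c>0$ for all finite $E$. For finite $F\supset E$, let $A(E,F)$ be the set of $(2k+2)$-Lipschitz functions which vanish off $U_k(F)\setminus U_k(E)$. These sets increase with $F$. If $h\in Z(U_k(E))$, then $\tau_{k,F}h$ belongs to $A(E,F)$ and agrees with $h$ on $F$. By Lemma~\ref{l:Q}(b), every $E$ thus admits an $F\supset E$ with $Q(A(E,F))>c$.

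Iterating, we find $F_1\subset F_2\subset\cdots$ such that the sets $A_j=A(F_j,F_{j+1})$ all satisfy $Q(A_j)>c$. The sets $U_k(F_{j+1})\setminus U_k(F_j)$ are pairwise disjoint, so the sum in \eqref{e:summable} has at most two nonzero terms. Hence $(A_j)$ is summable, which contradicts admissibility.

\smallskip
\emph{Step 2: the compact set.}
By Step 1, there are finite sets $E_k$ with
\[
(4k+2)\,Q(Z(U_{2k}(E_k)))\le2^{-k}\eps\qquad(k\ge1).
\]
Consider the closed sets $K_n=\bigcap_{k\le n}U_k(E_k)$ and $K=\bigcap_nK_n$, which contain $0$. On $U_2(E_2)$ we have $|x|\le R:=2\max_{e\in E_2}|e|$, so $K_n\subset[E_n]_{R/n}$ for $n\ge2$. Consequently, any sequence with $x_n\in K_n$ is totally bounded, and by completeness it has a cluster point, which lies in $K$. It follows that $K$ is compact and that, given $\eta>0$, we have $K_n\subset[K]_\eta$ for some $n$.

Let $h\in Z([K]_\eta)$. Put $h_0=h$ and $h_k=\tau_{k,E_k}h_{k-1}$. By induction, $h_k$ is $(2k+2)$-Lipschitz, satisfies $|h_k|\le|h|$, and vanishes off $K_k$ for $k\ge1$. In particular $h_n=0$. Also, $h_{k-1}-h_k$ vanishes on $U_{2k}(E_k)$. Hence
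\[
h=\sum_{k=1}^n(h_{k-1}-h_k)\in\sum_{k=1}^n(4k+2)\,Z(U_{2k}(E_k)),
\]
and Lemma~\ref{l:Q}(a) gives $Q(Z([K]_\eta))\le\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{t:approx}}

\begin{proof}[Proof of Theorem \ref{t:approx}]
For a finite set $E\subset M$, let $G(E)$ be the set of curve-flat functions in $Z(E)$, and let $Y_E$ be the span of $\delta(f(E))$. By the Hahn-Banach theorem,
\[
\dist(\widehat f\mu,Y_E)=\sup\{|\langle g\circ f,\mu\rangle|:\|g\|_L\le1,\ g=0\text{ on }f(E)\}\le\|f\|_L\,p_{G(E)}(\mu).
\]
So it suffices to show that $\inf_EQ(G(E))=0$. Suppose that, for some $\eps>0$, we have $Q(G(E))>3\eps$ for all finite $E$. Let $K$ be given by Lemma~\ref{l:compact} for this $\eps$, and let $s$ be the function associated with $K$. For $0<a<b$ and $0<\alpha<1$, put
\[
A(a,b,\alpha)=\{h\in B:\ |h(x)-h(y)|\le\alpha\,d(x,y)\text{ whenever }s(x,y)\notin(a,b]\}.
\]
These sets increase as $a$ decreases. We claim that
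\begin{equation}\label{e:claim}
\text{for all $b$ and $\alpha$ there is $a\in(0,b)$ such that }Q(A(a,b,\alpha))>\eps.
\end{equation}

To see this, let $\eta=\alpha b/8$, choose a finite set $E$ with $K\subset[E]_\eta$, and define
\[
\varphi(x)=\min\{2\eta,\ \max\{3\eta-d(x,K),0\}\}.
\]
This 1-Lipschitz function equals $2\eta$ on $[K]_\eta$ and vanishes off $[K]_{3\eta}$. Let $h\in G(E)$. Since $|h|\le2\eta$ on $[K]_\eta$, we have
\[
h-\tau_\varphi h\in2Z([K]_\eta).
\]
Take $(h_n)$ from Lemma~\ref{l:flat}. The functions $g_n=\tau_\varphi h_n$ lie in $B$ and converge pointwise to $\tau_\varphi h$. Let us check that $g_n\in A(1/n,b,\alpha)$ when $1/n\le\eta$.
\begin{itemize}
\item If $s(x,y)\le1/n$, then $\varphi(x)=\varphi(y)$, and \eqref{e:trunc} gives $|g_n(x)-g_n(y)|\le\alpha\,d(x,y)$.
\item If $s(x,y)>b$, then either $g_n(x)=g_n(y)=0$, or one of $x,y$ lies in $[K]_{3\eta}$. In the latter case $d(x,y)>b-3\eta>b/2$, so $|g_n(x)-g_n(y)|\le4\eta\le\alpha\,d(x,y)$.
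\end{itemize}
Thus $\tau_\varphi h$ is in the weak$^*$ closure of $\bigcup_{a<b}A(a,b,\alpha)$. The two parts of Lemma~\ref{l:Q} now yield
\[
3\eps<Q(G(E))\le2\eps+\sup_{0<a<b}Q(A(a,b,\alpha)),
\]
which proves \eqref{e:claim}.

By \eqref{e:claim}, we can choose $1=b_0>b_1>\dots>0$ so that $Q(A_j)>\eps$ for all $j\ge1$, where $A_j=A(b_j,b_{j-1},2^{-j})$. For any $x$ and $y$, the number $s(x,y)$ belongs to at most one of the intervals $(b_j,b_{j-1}]$. So \eqref{e:summable} holds with $C=1+\sum_{j\ge1}2^{-j}=2$. This contradicts the admissibility of $W$.
\end{proof}

\section{Dunford-Pettis and Radon-Nikod\'ym Lipschitz operators}\label{s:operators}

In this section $M$, $N$ and $f$ are as in Theorem~\ref{t:main}.

\subsection{The curve-flat case}

We use the following standard fact. A bounded subset of a Banach space is relatively compact if, for every $\eps>0$, it lies within distance $\eps$ of some finite-dimensional subspace.

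\begin{prop}\label{p:direct}
If $f$ is curve-flat, then $\widehat f$ is Dunford-Pettis and Radon-Nikod\'ym.
\end{prop}

\begin{proof}
Let $(\mu_n)$ be weakly null in $\F(M)$. By Lemma~\ref{l:admissible} and Theorem~\ref{t:approx}, the sequence $(\widehat f\mu_n)$ is relatively compact. Being weakly null, it is norm null.

Now let $(\xi_n)$ be a bounded $\F(M)$-valued martingale, and put $\zeta_n=\widehat f\xi_n$. The same two results give finite-dimensional subspaces $Y_k$ with $\sup_n\E\dist(\zeta_n,Y_k)\le4^{-k}$. Applying \eqref{e:doob} to the seminorm $\dist(\cdot,Y_k)$, we obtain
\[
\PP\Big(\sup_n\dist(\zeta_n,Y_k)>2^{-k}\Big)\le2^{-k}.
\]
Almost surely, only finitely many of these events occur, and $\sup_n\|\zeta_n\|<\infty$ by \eqref{e:doob} for the norm. So $(\zeta_n(\omega))_n$ is relatively compact for almost every $\omega$.

Outside a null set, all the $\zeta_n$ take values in one closed separable subspace. Choose countably many functionals $g_j$ separating its points. Almost surely, all the bounded scalar martingales $(\langle g_j,\zeta_n\rangle)_n$ converge. Hence, for almost every $\omega$, the relatively compact sequence $(\zeta_n(\omega))_n$ has just one cluster point, and so it converges.
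\end{proof}

\subsection{Fixing a copy of \texorpdfstring{$L_1$}{L1}}

The next proposition is the easy direction. In \cite{FJLPPQ} it is deduced from results of Kirchheim \cite{Kirchheim} and Godard \cite{Godard}. We include the standard arguments for the special cases that are needed.

\begin{prop}\label{p:converse}
If $f$ is not curve-flat, there are a compact set $D\subset\R$ with $\lambda(D)>0$ and a map $\gamma:D\to M$ such that $\gamma$ and $f\circ\gamma$ are both bi-Lipschitz. Moreover, $\widehat f$ fixes a copy of $L_1$.
\end{prop}

\begin{proof}
Let $\gamma:T\to M$ witness the failure of (i). Let $\beta=f\circ\gamma$, with Lipschitz constant $L$. Take a dense sequence $(y_j)$ in $\beta(T)$ and put $u_j(t)=d(\beta(t),y_j)$. If every $u_j'$ vanished almost everywhere on $T$, then \eqref{e:gaps} would give
\[
d(\beta(r),\beta(t))=\sup_j|u_j(r)-u_j(t)|\le L\,\lambda([r,t]\setminus T)\qquad(r\le t\text{ in }T).
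\]
The limit in (i) would then be zero at every density point of $T$, contrary to the choice of $\gamma$. So some $u=u_j$ has nonzero derivative on a subset of $T$ of positive measure. That subset is covered by the closed sets
\[
T_k=\{t\in T:\ |u(r)-u(t)|\ge|r-t|/k\text{ for all }r\in T\text{ with }|r-t|<1/k\}.
\]
Hence some $T_k$ contains a compact set $D$ of positive measure and of diameter less than $1/k$. For $r,t\in D$,
\[
|r-t|/k\le d(\beta(r),\beta(t))\le\|f\|_L\,d(\gamma(r),\gamma(t)),
\]
so $\gamma$ and $\beta$ are bi-Lipschitz on $D$.

Let $V\subset L_1(\R)$ be the closed span of the functions $\one_{[r,t]}$ with $r\le t$ in $D$. For a finite combination of these,
\[
\Big\|\sum_ia_i\one_{[r_i,t_i]}\Big\|_1=\sup\Big\{\sum_ia_i(w(t_i)-w(r_i)):\ w:D\to\R\text{ is 1-Lipschitz}\Big\}.
\]
By this formula and McShane's theorem, for $\sigma\in\{\gamma,\beta\}$ the rule $\one_{[r,t]}\mapsto\delta(\sigma(t))-\delta(\sigma(r))$ defines an isomorphic embedding $\Phi_\sigma$ of $V$. Since $\widehat f\,\Phi_\gamma=\Phi_\beta$, the operator $\widehat f$ is an isomorphic embedding on $\Phi_\gamma(V)$. Finally, subtracting from $\one_{[r,t]}$ the indicators of the components of $[r,t]\setminus D$ shows that $\one_{D\cap[r,t]}\in V$. So $V$ contains $L_1(D)$, which is isometric to $L_1$.
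\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Proposition~\ref{p:direct}, (i) implies (ii) and (iii). By Proposition~\ref{p:converse}, (iv) implies (i). The Rademacher functions are normalized and weakly null in $L_1$, so (iii) implies (iv). Finally, let $I_n(\omega)$ be the dyadic interval of length $2^{-n}$ containing $\omega\in[0,1)$. Then $\xi_n(\omega)=2^n\one_{I_n(\omega)}$ is a bounded $L_1$-valued martingale with $\|\xi_{n+1}(\omega)-\xi_n(\omega)\|_1=1$ for all $n$ and $\omega$. So (ii) implies (iv).
\end{proof}

\section{A remark on property \texorpdfstring{(V$^*$)}{(V*)}}\label{s:V}

A bounded set $W\subset X$ is a \emph{(V$^*$)-set} if $\sup_{\mu\in W}|\langle h_j,\mu\rangle|\to0$ for every weakly unconditionally Cauchy series $\sum h_j$ in $X^*$. The space $X$ has \emph{property (V$^*$)} if all such sets are relatively weakly compact. A metric space is \emph{purely 1-unrectifiable} if it contains no bi-Lipschitz copy of a compact subset of $\R$ of positive measure.

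Aliaga, Perneck\'a and Quero asked whether $\F(M)$ has property (V$^*$) for every complete purely 1-unrectifiable $M$ \cite[Question 3]{APQ}. They proved this for locally compact $M$, and the scattered case is \cite[Corollary C]{APPV}. Theorem~\ref{t:approx} gives the general case.

\begin{cor}
If $M$ is complete and $f:M\to N$ is a curve-flat Lipschitz map with $f(0)=0$, then $\widehat f$ maps (V$^*$)-sets to relatively compact sets. In particular, $\F(M)$ has property (V$^*$) whenever $M$ is complete and purely 1-unrectifiable.
\end{cor}

\begin{proof}
Let $W\subset\F(M)$ be a nonempty (V$^*$)-set and let $(A_j)$ be summable. Pick $h_j\in A_j$ with $\sup_{\mu\in W}|\langle h_j,\mu\rangle|\ge Q(A_j)/2$. The finite sums $\sum\pm h_j$ are uniformly bounded, so $\sum h_j$ is weakly unconditionally Cauchy and $Q(A_j)\to0$. Thus $W$ is admissible, and $\widehat f(W)$ is relatively compact by Theorem~\ref{t:approx}. If $M$ is purely 1-unrectifiable, then $\mathrm{Id}_M$ is curve-flat by Proposition~\ref{p:converse}, which gives the second assertion.
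\end{proof}

\begin{thebibliography}{99}

\bibitem{Aliaga} R. J. Aliaga, \emph{Lipschitz-free spaces and purely 1-unrectifiable metric spaces}, arXiv:2606.02918.

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{375} (2022), 3529--3567.

\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz-free spaces}, Studia Math. \textbf{260} (2021), 341--359.

\bibitem{APQ} R. J. Aliaga, E. Perneck\'a and A. Quero, \emph{Pe\l czy\'nski's property (V$^*$) in Lipschitz-free spaces}, arXiv:2411.15107.

\bibitem{APPV} R. J. Aliaga, C. Petitjean, A. Proch\'azka and T. Veeorg, \emph{On weak compactness and uniform regularity in Lipschitz free spaces}, arXiv:2512.11386.

\bibitem{Bate} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. \textbf{224} (2020), 1--65.

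\bibitem{BES} D. Bate, S. Eriksson-Bique and E. Soultanis, \emph{Fragment-wise differentiable structures}, arXiv:2402.11284.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{EB} S. Eriksson-Bique, \emph{Density of Lipschitz functions in energy}, arXiv:2012.01892.

\bibitem{FJLPPQ} G. Flores, M. Jung, G. Lancien, C. Petitjean, A. Proch\'azka and A. Quilis, \emph{On curve-flat Lipschitz functions and their linearizations}, arXiv:2411.08369.

\bibitem{Godard} A. Godard, \emph{Tree metrics and their Lipschitz-free spaces}, Proc. Amer. Math. Soc. \textbf{138} (2010), 4311--4320.

\bibitem{Kalton} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{Kirchheim} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

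\bibitem{Pisier} G. Pisier, \emph{Martingales in Banach spaces}, Cambridge University Press, 2016.

\bibitem{Weaver} N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

\end{thebibliography}

\end{document}
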